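\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Splitting for Metastable Rare Events: A Renewal Approach with Optimal Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider how to estimate, from simulation alone, the probability that a Markov process reaches a set $B$ before a set $A$, and the mean time until it reaches either. The process may have any number of unknown metastable states. Splitting and importance sampling can then require exponential work, whatever importance function is used. We reduce the problem exactly to a finite linear system, and recover its coefficients from trajectories of logarithmic length by means of splitting and a renewal equation. For uniformly nondegenerate processes in $\R^d$ with large deviation parameter $n$, relative error $\varepsilon$ is attained with $n^{2d}\varepsilon^{-2}$ simulated steps, up to logarithmic factors. A lower bound valid for all algorithms shows that this order is optimal. The method needs no subsolution, reversibility, continuity of the dynamics or formula for the transition density. It extends to chains on arbitrary state spaces that satisfy a Harnack inequality on finitely many cells, and to their stationary probabilities.
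\end{abstract}

\section{Introduction}

The reliability and the long-time behavior of a stochastic model are often governed by probabilities of rare events and by the waiting times for such events. Under a large deviation scaling with parameter $n$ these quantities behave like $e^{-cn}$ and $e^{cn}$, and plain Monte Carlo needs exponential work to find even their first digit. The basic question of rare event simulation is how much of this work can be avoided by using the simulator differently.

The standard problem is to estimate the probability $p^n(x)$ that a Markov process started at $x$ reaches $B$ before $A$. Dean and Dupuis \cite{DD} showed that multilevel splitting uses subexponentially many particles when its importance function comes from a subsolution of a Hamilton--Jacobi--Bellman equation, and that a subsolution with the maximal value at $x$ gives the best decay rate of the second moment. There is a parallel theory for importance sampling \cite{DW}. Later work gives polynomial bounds for Jackson networks \cite{BLS}, analyzes adaptive splitting in the small noise limit \cite{CMR}, and treats escape from a known attractor over a prescribed time interval \cite{DSZ,BDS}.

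One obstacle is not removed by any choice of importance function. If there is an attractor outside $A\cup B$, the trajectories that make up the rare event may be exponentially long. A method that works by weighting complete trajectories must then produce at least one of them (Proposition \ref{prop:paths}). Long-lived intermediate states are common in chemistry and physics, and their locations are seldom known in advance.

Practitioners therefore divide the state space into cells, run short trajectories from each cell, and solve a linear system. This gives Markov state models, milestoning and related methods; see \cite{WD} for a recent review. Such methods make two errors. The first is statistical, and it is fed into a system with an exponentially large condition number. For chains on $K$ states with local transitions, Cheng and Weare \cite{CW} proved that the relative asymptotic variance is nevertheless $O(K^3)$. They name the extension to continuous spaces as a goal for future work. There a second error appears: the sequence of cells visited is not Markov, so a bias persists with unlimited data. The bias vanishes if the starting points in each cell follow the appropriate stationary law. That law is unknown, however, and a general convergence proof for the reweighting used to find it is described as open in \cite{AWZ}. Exact milestoning has a convergence theory \cite{ABE}, and memory corrections reduce the bias in practice \cite{DSK,Cao,Lor}. We know of no bound on the cost of these methods as the noise vanishes.

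In this paper we control both errors and determine the worst-case cost of the problem. The results are as follows.

\begin{itemize}
\item Suppose that a Markov chain on an arbitrary state space satisfies a Harnack inequality with constant $\Lambda$ on each of $K$ cells. Then hitting probabilities, mean hitting times and stationary cell probabilities can be estimated to relative error $\varepsilon$ at a cost equal to $\varepsilon^{-2}$ times a polynomial in $K$, $\Lambda$ and $\log(1/\varepsilon)$. The cells are never refined, and the bound involves neither the rarity of the event nor any hitting or mixing time (Theorem \ref{thm:general}).

\item For small noise recursions and diffusions in $\R^d$ with bounded drift and nondegenerate noise, the cost is $n^{2d}\varepsilon^{-2}$ up to logarithmic factors. The attractors are arbitrary. The recursions may have discontinuous dynamics and unobserved components (Theorem \ref{thm:small}).

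\item No algorithm that accesses the model through a simulator can improve on $n^{2d}\varepsilon^{-2}$ in this class by more than logarithmic factors (Theorem \ref{thm:lower}).
\end{itemize}

The starting point is the regeneration construction of Athreya and Ney \cite{AN} and Nummelin \cite{Num}. Applied in every cell, it produces a finite Markov chain with exactly the right hitting probabilities. A simulator does not reveal when regenerations occur, and the usual way to identify them requires transition densities \cite{MTY}. We never identify them. Instead we cancel the future of the regenerated mass with negatively weighted particles. The resulting recursion resembles the one for memory kernels in \cite{DSK,Cao,Lor}. The difference is that we subtract only a small fraction of the mass at each step, which makes the kernel nonnegative and forces it to decay geometrically in a relative sense.

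The short runs use the weighted ensemble rule of Huber and Kim \cite{HK}, analyzed by the usual martingale decomposition (see \cite{WAS}). The insensitivity of a finite chain to small relative changes in its transition probabilities is known from \cite{OC,TVW}, and we use hitting probability inequalities of the kind found in \cite{TVW,CW}. We combine them with a second moment bound for random determinants, which is nonasymptotic and allows estimated coefficients of either sign.

The results have limits. The estimator is not exactly unbiased. Degenerate noise, as in underdamped Langevin dynamics, is not covered by Theorem \ref{thm:small}. We have not optimized the powers of $\Lambda$ and of the logarithms, and we make no claim about practical running times.

Section 2 gives the assumptions, the algorithm and the exact reduction. Section 3 shows that the signed recursion is stable, and Section 4 bounds the error of the final estimate. Small noise processes are treated in Section 5. Section 6 contains the two examples that give the lower bounds.

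\section{Problem Formulation}

\subsection{Problem Setting and Local Regularity}

Let $D\subset\R^d$ be a bounded connected open set with Lipschitz boundary, whose complement is the union of disjoint closed sets $A$ and $B$. We allow $A$, but not $B$, to be empty. For a process $X^n$ started at $x\in D$, let $\tau^n$ be the first time it is in $A\cup B$, and set
\[
p^n(x)=\PP_x\{X^n_{\tau^n}\in B\},\qquad T^n(x)=\E_x\tau^n .
\]

\begin{condition}\label{cond:small}
There is $\lambda>0$ such that one of the following holds for all $n$.
\begin{itemize}
\item[(R)] $(X^n_t,Y^n_t)$ is a Markov chain on $\R^d\times\mathcal Y$, where $(\mathcal Y,\vartheta)$ is a probability space. Given any current state, the pair $(n(X^n_{t+1}-X^n_t),Y^n_{t+1})$ has a density $q$ with respect to $dv\,\vartheta(dy)$, and
\[
\lambda 1_{\{|v|\le1\}}\le q(v,y)\le\lambda^{-1}e^{-\lambda|v|^2}.
\]
\item[(D)] The boundary of $D$ is $C^2$, and $dX^n=b(X^n)\,dt+n^{-1/2}\sigma(X^n)\,dW$ with $b,\sigma$ Lipschitz, $|b|\le\lambda^{-1}$ and $\lambda I\le\sigma\sigma^{\top}\le\lambda^{-1}I$.
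\end{itemize}
\end{condition}

In (R) the density may depend on $n$ and on the current state in any measurable way. An initial value of $Y^n$ is fixed and suppressed from the notation. Examples are Euler schemes for (D) with time step $1/n$, and Markov-modulated recursions.

An algorithm knows $n,\lambda,D,A,B$. It may copy states and start the simulator from any state, and it observes only the component $X^n$. Its \emph{cost} is the number of simulated transitions in case (R). In case (D) we assume exact simulation, and the cost is $n$ times the total simulated time.

Most of the analysis takes place in a more general setting. Let $S$ be a measurable space, partitioned into \emph{cells} $C_1,\dots,C_K$. A \emph{step} from $x\in S$ produces a new state $x'\in S\cup\{\dagger\}$ and a reward $\zeta\ge0$, with $\sup_x\E_x\zeta<\infty$. The state $\dagger$ denotes absorption. Let $P$ be the sub-Markov transition kernel on $S$. The quantity of interest is the mean total reward $h(x_0)$ collected from a given state $x_0$ until absorption. It is a hitting probability when $\zeta$ indicates absorption in $B$, and a mean hitting time when $\zeta$ is the duration of the step.

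We assume that for each $i$ we can draw from a probability measure $\nu_i$ on $C_i$, and we put $\nu_0=\delta_{x_0}$. Write $\nu f=\int f\,d\nu$. Given $\Lambda\ge2$, call a bounded measurable $f:S\to[0,\infty)$ \emph{excessive} if $f\ge(1-1/\Lambda)Pf$.

\begin{condition}\label{cond:H}
There is $\Lambda\ge2$ such that the following hold for $1\le i\le K$ and $x\in C_i$.
\begin{itemize}
\item[(a)] $P(x,\cdot)\ge\nu_i/\Lambda$.
\item[(b)] Every excessive $f$ satisfies
\[
Pf(x)\le\Lambda\,\nu_if,\qquad \sum_{j=1}^KP(x,C_j)(\nu_jf)^2\le\Lambda^2(\nu_if)^2 .
\]
\item[(c)] If $\xi$ is $1_{\{x'=\dagger\}}$ or $\zeta$, and $\chi(y)=\E_y\xi$, then
\[
(\E_x\xi^2)^{1/2}\le\Lambda\sum_{t\ge0}(1-1/\Lambda)^t\nu_iP^t\chi .
\]
\end{itemize}
\end{condition}

Parts (a) and (b) form a Harnack inequality: an excessive function has comparable values within a cell and, in mean square, is not much larger one step away. Part (c) is the corresponding requirement for absorption and rewards. The condition remains true if $\Lambda$ is increased. It allows $h$ to vary by a factor exponential in $K$. We show in Section 5 that Condition \ref{cond:small} implies Condition \ref{cond:H} with $K=O(n^d)$ and $\Lambda$ independent of $n$.

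\subsection{The Splitting Algorithm}

Set $\rho=\Lambda^{-2}$ and $J=\{1,\dots,K,\dagger,*\}$. A step from $x$ has the \emph{scores}
\[
\xi_k=\rho1_{C_k}(x)\quad(1\le k\le K),\qquad \xi_\dagger=1_{\{x'=\dagger\}},\qquad \xi_*=\zeta ,
\]
with means $\chi_k(x)=\E_x\xi_k$. The algorithm has two integer parameters, a horizon $m\ge\Lambda$ and a number $M$ of particles per cell. Its building block is the following short run, which returns vectors $\hat U_0,\dots,\hat U_{m-1}\in\R^J$.

\medskip\noindent Cell Splitting (CS) from $\nu_j$
{\ttfamily\small
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\>generation $0$ is $M$ independent draws from $\nu_j$, each of weight $1/M$\\
\>for $t=0,\dots,m-1$\\
\>\>for each cell in which generation $t$ has total weight $W>0$\\
\>\>\>pick $M$ parents in the cell independently, in proportion to weight\\
\>\>\>simulate one step from each, and give the step weight $W/M$\\
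\>\>$\hat U_t(k)$ is the weighted sum of the scores $\xi_k$ of these steps\\
\>\>generation $t+1$ is their weighted endpoints, omitting $\dagger$
\end{tabbing}}

The full algorithm is as follows. All runs of CS are independent.

\medskip\noindent Renewal Splitting (RS)
{\ttfamily\small
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\kill
\>for $i=0,\dots,K$\\
\>\>run CS from $\nu_i$, and set $Z_t=\hat U_t$ for $t<m$\\
\>\>for $s=0,\dots,m-2$\\
\>\>\>for each $j\in\{1,\dots,K\}$ with $Z_s(j)\ne0$\\
\>\>\>\>run CS from $\nu_j$, and call the output $\hat U^{s,j}$\\
\>\>\>\>for $s<t<m$ subtract $Z_s(j)\hat U^{s,j}_{t-1-s}$ from $Z_t$\\
\>\>$\hat G(i,\cdot)=Z_0+\dots+Z_{m-1}$
\end{tabbing}}

\noindent Define a vector $\hat g$ and a square matrix $\hat L$, both indexed by $\{0,\dots,K\}$, by
\begin{equation}\label{eq:L}
\hat g_i=\hat G(i,*),\qquad (\hat Lf)_i=\sum_{j=1}^K\hat G(i,j)(f_i-f_j)+\hat G(i,\dagger)f_i .
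\end{equation}
The estimate of $h(x_0)$ is $\hat h_0$, where $\hat L\hat h=\hat g$. (Return $0$ if $\hat L$ is singular.) As in \cite{GTH}, the diagonal of $\hat L$ is formed from the off-diagonal estimates. Otherwise sampling noise would act as a spurious absorption rate, far larger than the true rate of escape from a well.

Let $V\le K$ be the largest number of cells occupied by one generation of one run, or the largest number of indices $j\le K$ at which one $Z_s$ is nonzero, whichever is greater. Each row of $\hat G$ uses at most $mV$ runs. Hence the number of steps and the number of draws are each at most
\begin{equation}\label{eq:cost}
(K+1)m^2V^2M .
\end{equation}
Solving the linear system takes $O(K^3)$ arithmetic operations, which we regard as exact.

We next identify what $\hat G$ estimates. Define
\[
R(x,\cdot)=P(x,\cdot)-\rho\nu_j\quad(x\in C_j),\qquad\text{so that}\qquad P=R+\sum_{j=1}^K\chi_j\nu_j .
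\]
By Condition \ref{cond:H}(a),
\begin{equation}\label{eq:R}
(1-1/\Lambda)P\le R\le P,\qquad R1\le1-\rho .
\end{equation}
For $0\le i\le K$ and $k\in J$ let
\[
U_t(i,k)=\nu_iP^t\chi_k,\qquad \Gamma_t(i,k)=\nu_iR^t\chi_k,\qquad G=\sum_{t\ge0}\Gamma_t .
\]
When one of these matrices is multiplied on the left by another, or by a row vector in $\R^J$, the inner index runs over $\{1,\dots,K\}$ only. For a column vector $a\in\R^J$ we write $(Ga)(i)=\sum_{k\in J}G(i,k)a_k$. The identity $P^t=R^t+\sum_{s<t}R^s(P-R)P^{t-1-s}$ gives the renewal equation
\begin{equation}\label{eq:renewal}
\Gamma_t=U_t-\sum_{s<t}\Gamma_sU_{t-1-s},
\end{equation}
which is the recursion that RS imitates. Define $g$ and $L$ from $G$ as in \eqref{eq:L}.

\begin{lemma}\label{lem:exact}
Each row of $G$, restricted to $\{1,\dots,K,\dagger\}$, is a probability vector. Thus $G$ defines a finite chain on $\{0,\dots,K\}$ with absorption at $\dagger$.
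\begin{itemize}
\item[(i)] If the original chain is absorbed almost surely from every state, then so is the finite chain, and $h_i:=\nu_ih$ satisfies $(h_0,\dots,h_K)^\top=L^{-1}g$.
\item[(ii)] If $P1=1$ and $\pi$ is an invariant probability for $P$, then $(\pi(C_j))_{j=1}^K$ is invariant for the finite chain.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\chi_1+\dots+\chi_K+\chi_\dagger=\rho+1-P1=1-R1$, and $\sum_t\nu_iR^t(1-R1)=1$ by \eqref{eq:R}.

Expanding $P^t=(R+\sum_j\chi_j\nu_j)^t$ and summing the nonnegative terms gives $\sum_{t\ge0}U_t=\sum_{l\ge1}G^l$. Under the hypothesis of (i), column $\dagger$ of the left side equals $1$. So the finite chain is absorbed, and $L^{-1}$ is its Green matrix. Column $*$ then reads $h_i=(L^{-1}g)_i$.

For (ii), $\pi=\pi R+\rho\sum_j\pi(C_j)\nu_j$. Iteration gives $\pi=\rho\sum_j\pi(C_j)\sum_t\nu_jR^t$, and evaluation on $C_k$ gives $\pi(C_k)=\sum_j\pi(C_j)G(j,k)$.
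\end{proof}

\section{Stability}

Condition \ref{cond:H} is assumed throughout this section and the next, and $\|\cdot\|_2$ denotes the $L^2$ norm of a random variable. Since RS repeatedly subtracts random quantities, its errors might be expected to grow exponentially in $m$. We show that they grow polynomially, in a relative sense.

We begin with one run of CS. Put
\[
\alpha=1-1/m,\qquad \Phi=\sum_{t\ge0}\alpha^tU_t,\qquad \delta_1=70\Lambda^3(m/M)^{1/2}.
\]

\begin{proposition}\label{prop:CS}
Suppose $\delta_1\le1$. For $0\le i\le K$, $k\in J$ and $t<m$, the output of CS from $\nu_i$ satisfies
\[
\E\hat U_t(k)=U_t(i,k),\qquad \|\hat U_t(k)-U_t(i,k)\|_2\le\delta_1\Phi(i,k).
\]
\end{proposition}

\begin{proof}
Let $\phi=\sum_t\alpha^tP^t\chi_k$, so that $\nu_i\phi=\Phi(i,k)$. Since $\phi=\chi_k+\alpha P\phi$ and $m\ge\Lambda$, the function $\phi$ is excessive. For $x\in C_j$ we claim that
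\begin{equation}\label{eq:phi}
\E_x\xi_k^2\le\Lambda^2(\nu_j\phi)^2,\qquad
\frac{\nu_j\phi}{2\Lambda}\le\phi(x)\le2\Lambda\,\nu_j\phi,\qquad
P(\phi^2)(x)\le4\Lambda^4(\nu_j\phi)^2 .
\end{equation}
The first bound follows from part (c) of the condition if $k\in\{\dagger,*\}$, and from $\nu_k\phi\ge\rho$ otherwise. The lower bound on $\phi$ follows from $\phi\ge P\phi/2$ and (a). The upper bound follows from $\phi\le\chi_k+P\phi$, the first bound and (b). The last bound follows from this upper bound and (b).

Let $\mu_s$ be the weighted empirical measure of generation $s$, and $\mathcal F_s$ the history up to its creation. Put $v=16\Lambda^6/M$, so that $mv\le1$. Given $\mathcal F_s$, the steps are independent, and those from $C_j$ have weight $\mu_s(C_j)/M$. Hence for $0\le f\le\phi$ we have $\E[\mu_{s+1}f\mid\mathcal F_s]=\mu_sPf$ and
\begin{equation}\label{eq:onestep}
\Var(\mu_{s+1}f\mid\mathcal F_s)\le\frac{4\Lambda^4}{M}\sum_j\big(\mu_s(C_j)\,\nu_j\phi\big)^2\le v\,(\mu_s\phi)^2 .
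\end{equation}
The second inequality uses $\sum_j\mu_s(C_j)\nu_j\phi\le2\Lambda\mu_s\phi$. In the same way, $\hat U_s(k)$ has conditional mean $\mu_s\chi_k$ and conditional variance at most $v(\mu_s\phi)^2$. Also $\Var(\mu_0f)\le v(\nu_i\phi)^2$, by \eqref{eq:phi} if $i\ge1$ and trivially if $i=0$.

We have $P\phi\le\phi/\alpha$, and $\alpha^{-s}\le e$ for $s<m$. Taking $f=\phi$ therefore gives
\[
\E(\mu_s\phi)^2\le\alpha^{-2s}(1+v)^{s+1}(\nu_i\phi)^2\le e^3(\nu_i\phi)^2\qquad(s<m).
\]
The sequence
\[
\nu_iP^t\chi_k,\quad\mu_0P^t\chi_k,\quad\mu_1P^{t-1}\chi_k,\quad\dots,\quad\mu_t\chi_k,\quad\hat U_t(k)
\]
is a martingale with at most $2m$ increments. Since $P^l\chi_k\le e\phi$ for $l<m$, each increment has variance at most $e^5v(\nu_i\phi)^2$. Finally, $2me^5v\le\delta_1^2$.
\end{proof}

Entries of $G$ that join distant cells cannot be estimated to relative accuracy from short runs. It will be enough to control row $i$ against a cone of test vectors. Call $a\in[0,\infty)^J$ \emph{admissible for $i$} if
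\[
(Ga)(j)\le a_j\qquad\text{for all }j\in\{1,\dots,K\}\setminus\{i\}.
\]
Put
\[
\beta=2\exp\big(-m/(3\Lambda^3)\big),\qquad \delta=54m^3\delta_1 .
\]

\begin{proposition}\label{prop:row}
Suppose $\delta\le1$. If $a$ is admissible for $i\in\{0,\dots,K\}$ and $b\in\R^J$ satisfies $|b_k|\le a_k$ for all $k$, then
\[
\big|\E(\hat Gb)(i)-(Gb)(i)\big|\le\beta\,(Ga)(i),\qquad
\Var\big((\hat Gb)(i)\big)^{1/2}\le\delta\,(Ga)(i).
\]
\end{proposition}

\begin{proof}
Let $r=(Ga)(i)$, and obtain $a'$ from $a$ by adding $r$ to every coordinate except $*$. By Lemma \ref{lem:exact}, $Ga'=Ga+r$. Hence
\begin{equation}\label{eq:aprime}
(Ga')(i)=2r,\qquad (Ga')(j)\le a'_j+r\le2a'_j\quad(1\le j\le K).
\end{equation}
Set $\chi=\sum_{k\in J}a'_k\chi_k$ and $F=\sum_tR^t\chi$. Then $F=\chi+RF$ and $\nu_jF=(Ga')(j)$. By \eqref{eq:R}, $F$ is bounded and excessive.

\emph{The mean.} The final values of the vectors $Z_t$ in row $i$ satisfy
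\begin{equation}\label{eq:Z}
Z_t=\hat U_t-\sum_{s<t}\sum_{j=1}^KZ_s(j)\hat U^{s,j}_{t-1-s}.
\end{equation}
We may regard $\hat U^{s,j}$ as defined for all $s,j$, since the omitted runs have coefficient zero. It is independent of $Z_s$. By \eqref{eq:renewal} and induction, $Z_t$ is square integrable and $\E Z_t=\Gamma_t(i,\cdot)$. The bias is therefore at most $\sum_{t\ge m}(\Gamma_ta')(i)=\nu_iR^mF$ in absolute value. On $C_j$, Condition \ref{cond:H}(b) and \eqref{eq:aprime} give
\[
RF\le PF\le\Lambda\nu_jF\le2\Lambda a'_j\le2\Lambda^3\chi=2\Lambda^3(F-RF).
\]
Thus $RF\le(1-1/(3\Lambda^3))F$ everywhere, and $\nu_iR^mF\le\beta r$.

\emph{The variance.} By \eqref{eq:aprime},
\[
PF=RF+\sum_{j=1}^K\chi_j\,\nu_jF\le RF+\chi+\rho r\le F+r .
\]
So $P^t\chi\le P^tF\le F+tr$. Summing against $\alpha^t$ gives $(\Phi a')(j)\le m\,\nu_jF+m^2r$, and hence
\begin{equation}\label{eq:Phi}
(\Phi a')(i)\le3m^2r,\qquad(\Phi a')(j)\le3m^2a'_j\quad(1\le j\le K).
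\end{equation}
Let $\Delta_t=Z_t-\Gamma_t(i,\cdot)$. Subtracting \eqref{eq:renewal} from \eqref{eq:Z} gives $\Delta_t=\Xi_t-\sum_{s<t}\Delta_sU_{t-1-s}$, where
\[
\Xi_t=\big(\hat U_t-U_t(i,\cdot)\big)-\sum_{s<t}\sum_{j=1}^KZ_s(j)\big(\hat U^{s,j}_{t-1-s}-U_{t-1-s}(j,\cdot)\big).
\]
To solve this recursion, discard row $0$ of $U_t$ and $\Gamma_t$, add zero rows $\dagger$ and $*$, and form the formal series $U(z)=\sum_t U_tz^t$ and $\Gamma(z)=\sum_t\Gamma_tz^t$. Equation \eqref{eq:renewal} says that $I-z\Gamma(z)$ is the inverse of $I+zU(z)$. Consequently
\begin{equation}\label{eq:solve}
\Delta_t=\Xi_t-\sum_{s<t}\Xi_s\Gamma_{t-1-s}.
\end{equation}
Errors are thus propagated by the nonnegative summable sequence $\Gamma$.

For a random vector $X\in\R^J$ let $\|X\|=\sum_ka'_k\|X(k)\|_2$, and put $\Sigma=\sum_{t<m}\|\Delta_t\|<\infty$. Then $\sum_{s<m}\|Z_s\|\le2r+\Sigma$. Independence, Proposition \ref{prop:CS} and \eqref{eq:Phi} give
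\[
\|\Xi_t\|\le3m^2\delta_1\Big(r+\sum_{s<t}\|Z_s\|\Big)\le3m^2\delta_1(3r+\Sigma).
\]
By \eqref{eq:solve} and \eqref{eq:aprime},
\[
\Sigma\le3\sum_{t<m}\|\Xi_t\|\le9m^3\delta_1(3r+\Sigma).
\]
Since $9m^3\delta_1\le1/2$, it follows that $\Sigma\le\delta r$. The standard deviation of $(\hat Gb)(i)$ is at most $\Sigma$.
\end{proof}

\section{Performance}

The rows of $\hat G$ are independent, so their errors should combine like a sum of $K$ independent terms. The following lemma makes this precise without linearizing.

\begin{lemma}\label{lem:det}
Let $\cE$ be a random $k\times k$ matrix with independent rows. Suppose that every entry has mean at most $\beta'$ in absolute value and standard deviation at most $\delta'$, where $k\beta'\le1/4$ and $\sqrt k\,\delta'\le1/5$. Then
\[
\|\det(I+\cE)-1\|_2\le2k\beta'+7\sqrt k\,\delta' .
\]
\end{lemma}

\begin{proof}
Let $\bar\cE=\E\cE$ and write $I+\cE=(I+X)(I+\bar\cE)$, where $X=(\cE-\bar\cE)(I+\bar\cE)^{-1}$. The absolute column sums of $(I+\bar\cE)^{-1}$ are at most $(1-k\beta')^{-1}\le2$. So $X$ has independent centered rows and $\|X_{ij}\|_2\le2\delta'$.

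Expand $\det(I+X)-1$ as the sum of the principal minors $\det X_{FF}$ over nonempty index sets $F$. Distinct minors are orthogonal in $L^2$, because some row enters only one of them, and enters it linearly. If $|F|=l$, Hadamard's inequality and independence give
\[
\E(\det X_{FF})^2\le\prod_{i\in F}\sum_{j\in F}\E X_{ij}^2\le(4l\delta'^2)^l .
\]
Since $\binom kl\le(ek/l)^l$,
\[
\E(\det(I+X)-1)^2\le\sum_{l\ge1}(4ek\delta'^2)^l\le8ek\delta'^2 .
\]
Finally $|\operatorname{tr}\bar\cE^{\,l}|\le(k\beta')^l$, so the series for the logarithm gives $1-k\beta'\le\det(I+\bar\cE)\le(1-k\beta')^{-1}$. Multiplying the two determinants proves the claim.
\end{proof}

When there is no absorption, let $\hat L^{(k)}$ be the restriction of $\hat L$ to the indices $\{1,\dots,K\}\setminus\{k\}$. In that case we estimate $\pi(C_k)$ by
\[
\hat\pi(C_k)=\det\hat L^{(k)}\Big/\sum_{l=1}^K\det\hat L^{(l)},
\]
and extend $\hat\pi$ to unions of cells by addition.

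\begin{theorem}\label{thm:general}
There are absolute constants $C,C'$ with the following property. Assume Condition \ref{cond:H}, let $0<\varepsilon<1$, and run RS with
\[
m=\lceil C\Lambda^3\log(2K/\varepsilon)\rceil,\qquad M=\lceil C\Lambda^6m^7K\varepsilon^{-2}\rceil .
\]
\begin{itemize}
\item[(i)] If the chain is absorbed almost surely from every state and $h>0$, then
\[
\PP\{|\hat h_0-h(x_0)|\le\varepsilon h(x_0)\}\ge19/20 .
\]
\item[(ii)] Suppose that $P1=1$, that every cell can be reached from every $\nu_i$, and that $\pi$ is an invariant probability. Then for each union of cells $F$,
\[
\PP\{|\hat\pi(F)-\pi(F)|\le\varepsilon\pi(F)\}\ge19/20 .
\]
\end{itemize}
No trajectory has more than $m$ steps, and the number of steps and draws is at most
\[
C'\Lambda^{33}V^2K^2\varepsilon^{-2}\log^9(2K/\varepsilon),\qquad\text{where }V\le K .
\]
\end{theorem}

\begin{proof}
The cost bound follows from \eqref{eq:cost}. Choose $C$ so that
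\begin{equation}\label{eq:choice}
8(K+1)\beta+28\sqrt{K+1}\,\delta\le\varepsilon/20 .
\end{equation}
Say that a random variable has \emph{size} $c$ if its mean is at most $c\beta$ in absolute value and its standard deviation is at most $c\delta$. Hitting probabilities in this proof refer to the finite chain of Lemma \ref{lem:exact}, and a visit at time zero counts as a hit.

\emph{Proof of (i).} Let $N=L^{-1}$, and write $h$ also for the vector $(h_0,\dots,h_K)^\top=Ng$. Let $\theta_i=1/N_{ii}$ be the probability that the chain started at $i$ never returns. We first show that, for every $w\ge0$ and $f=Nw$,
\begin{equation}\label{eq:size}
((\hat L-L)f)_i\ \text{ has size }2\theta_if_i,\qquad
(\hat g-\hat Lh)_i\ \text{ has size }2\theta_ih_i .
\end{equation}
For the chain started at $j$, let $u_j$ be the probability of absorption before hitting $i$. Let $v_j$ be the expected sum of $w$ over the states visited strictly before hitting $i$ or $\dagger$. Thus $u_i=v_i=v_\dagger=0$ and $u_\dagger=1$. Put $u_*=v_*=0$ and $f_\dagger=0$. Conditioning on the first step shows that $u$ and $v$ are admissible for $i$, and that $(Gu)(i)=\theta_i$. The strong Markov property gives $f_j=v_j+(1-u_j)f_i$, that is, $f_i-f_j=f_iu_j-v_j$. With $b=f_iu-v$ we therefore have
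\[
(\hat Lf)_i=(\hat Gb)(i),\qquad w_i=(Lf)_i=(Gb)(i)=\theta_if_i-(Gv)(i).
\]
In particular $(Gv)(i)\le\theta_if_i$. Proposition \ref{prop:row} with $a=f_iu+v$ proves the first claim in \eqref{eq:size}.

For the second claim take $w=g$ and change $v_*$ to $1$. Then $(Gv)(j)=v_j$ for $j\ne i$ and $(Gv)(i)=\theta_ih_i$. Moreover $(Gb)(i)=0$ and $(\hat Gb)(i)=(\hat Lh-\hat g)_i$. The same proposition applies.

Now let $\Theta=\diag(\theta_ih_i)$ and $H=N\Theta$. The entry $H_{ij}$ equals $h_j$ times the probability of hitting $j$ from $i$, so $0\le H_{ij}\le h_i$. Define
\[
\cE=\Theta^{-1}(\hat L-L)H,\qquad y=\Theta^{-1}(\hat g-\hat Lh),\qquad c_j=H_{0j}/h_0\in[0,1].
\]
Each column of $H$ has the form $Nw$ with $w\ge0$. By \eqref{eq:size}, all entries of $\cE$ and $y$ have size $2$. Row $i$ of $\cE$ and the entry $y_i$ depend only on row $i$ of $\hat G$. Hence both $\cE$ and $\cE+yc^\top$ have independent rows and entries of size $4$. By Lemma \ref{lem:det}, \eqref{eq:choice} and Chebyshev's inequality, with probability at least $1-2(3/20)^2>19/20$ both $\det(I+\cE)$ and $\det(I+\cE+yc^\top)$ are within $\varepsilon/3$ of $1$.

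Since $\hat LH=\Theta(I+\cE)$, on this event $\hat L$ is invertible and $\hat h-h=H(I+\cE)^{-1}y$. Therefore
\[
\frac{\hat h_0}{h_0}=1+c^\top(I+\cE)^{-1}y=\frac{\det(I+\cE+yc^\top)}{\det(I+\cE)}\in[1-\varepsilon,1+\varepsilon].
\]

\emph{Proof of (ii).} The finite chain is irreducible on $\{1,\dots,K\}$, because $\sum_tU_t=\sum_lG^l$. By Lemma \ref{lem:exact} and the cofactor formula for its invariant law, $\pi(C_k)$ is proportional to $\det L^{(k)}>0$. It suffices to prove that for each $k$
\begin{equation}\label{eq:minor}
\|\det\hat L^{(k)}/\det L^{(k)}-1\|_2\le\varepsilon/20 .
\end{equation}
Indeed, the same relative bound then holds for sums over $k$ by Minkowski's inequality, and Chebyshev's inequality applies as before.

Fix $k$. For $i\ne k$ let $\theta_i$ now be the probability that an excursion from $i$ hits $k$. Put $\Theta=\diag(\theta_i)$, $H=(L^{(k)})^{-1}\Theta$ and $\cE=\Theta^{-1}(\hat L^{(k)}-L^{(k)})H$. The ratio in \eqref{eq:minor} equals $\det(I+\cE)$. Column $j$ of $H$ is the vector $f$, where $f_l$ is the probability of hitting $j$ before $k$ from $l$, and $f_k=0$.

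Let $u_l$ and $u'_l$ be the probabilities, from $l$, of hitting $k$ before $i$ and of hitting $j$ before $i$, with $u'=0$ if $j=i$. Extended by zero at $\dagger$ and $*$, both vectors are admissible for $i$. The strong Markov property gives $f_l\ge(1-u_l)f_i$ and $1-f_l\ge(1-u'_l)(1-f_i)$. Hence
\[
|f_i-f_l|\le a_l:=u_l+(1-f_i)u'_l .
\]
Here $(Gu)(i)=\theta_i$. If $j\ne i$, then $(Gu')(i)$ is the probability that an excursion from $i$ hits $j$. By considering the first excursion that hits $\{j,k\}$ we get $1-f_i\le\theta_i/(Gu')(i)$. So $(Ga)(i)\le2\theta_i$, and the entries of $\cE$ have size $2$ by Proposition \ref{prop:row}. Lemma \ref{lem:det} gives \eqref{eq:minor}.
\end{proof}

\section{Small Noise Processes}

We return to the problem of Section 2.1. In this section $c$ and $C$ denote positive constants that depend only on $d,\lambda,D,A,B$ and may change from line to line.

\begin{theorem}\label{thm:small}
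Assume Condition \ref{cond:small} and let $x\in D$. For all large $n$ and all $\varepsilon\in(0,1)$, each of $p^n(x)$ and $T^n(x)$ can be estimated to relative error $\varepsilon$, with probability at least $3/4$, at cost at most
\[
C\,n^{2d}\,\varepsilon^{-2}\big(\log(n/\varepsilon)\big)^C .
\]
In case (R) the threshold on $n$ does not depend on the initial state.
\end{theorem}

\begin{proof}
We verify Condition \ref{cond:H} in each case, with $K\le Cn^d$ and $\Lambda\le C$, and then bound $V$.

\emph{Recursions.} Rescale positions by $n$, and let $\Omega=nD$ and $S=\Omega\times\mathcal Y$. The reward is the indicator of landing in $nB$, or the constant $1$. A bounded connected Lipschitz domain satisfies interior and exterior cone conditions, and its geodesic distance is comparable to Euclidean distance. So there is $\kappa\in(0,1/100]$ such that, for large $n$, every point of $\bar\Omega$ is within $1/10$ of the center of a ball of radius $\kappa$ inside $\Omega$. Likewise every point of $\partial\Omega$ is within $1/10$ of the center of such a ball outside $\Omega$. If the point belongs to $nB$ then so does this ball, since $\partial B$ is at positive distance from $A$.

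Choose a maximal family of disjoint open balls $O_i\subset\Omega$ of radius $\kappa$, with centers $z_i$. By maximality every point of $\bar\Omega$ is within $1/8$ of a center. Let $C_i$ be the product of $\mathcal Y$ with the Voronoi cell of $z_i$ in $\Omega$. Let $\nu_i$ be the law of one step from a fixed state of $C_i$, conditioned to land in $O_i\times\mathcal Y$. It can be sampled by rejection with acceptance probability at least $c$, and its density is at most $C$. The lower bound on $q$ gives (a).

Let $f\ge0$ satisfy $f\ge Pf/2$, as every excessive function does, and write $\langle f\rangle_j=\int_{C_j}f\,dx\,d\vartheta$. If $|z_i-z_j|\le1/2$, then positions in $C_i$ and $C_j$ are less than $1$ apart, so $\inf_{C_i}f\ge(\lambda/2)\langle f\rangle_j$. Also $\langle f\rangle_i\ge c\inf_{C_i}f$. Any two centers are joined by a sequence of at most $C(1+|z_i-z_j|)$ centers with consecutive distances at most $1/2$. It follows that, for all $i,j$,
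\begin{equation}\label{eq:chain}
c\,\nu_jf\le\langle f\rangle_j\le e^{C(1+|z_i-z_j|)}\inf_{C_i}f .
\end{equation}
From $C_i$, the transition density on $C_j$ is at most $Ce^{-c|z_i-z_j|^2}$. This Gaussian factor dominates the exponential in \eqref{eq:chain} and its square, and summing over $j$ proves both parts of (b).

Part (c) is trivial for the reward $1$. Let $\xi$ be the indicator of landing in $F$, where $F$ is $nB$ or $\Omega^c$, and let the starting state in $C_i$ be at distance $u$ from $F$. Then $\E\xi^2\le Ce^{-cu^2}$. Because of the exterior ball, $\chi\ge c$ on a cell whose center is within $1/8$ of the nearest point of $F$. Applying \eqref{eq:chain} to $f=\sum_t2^{-t}P^t\chi$ gives $\inf_{C_i}f\ge e^{-C(1+u)}$. This proves (c). It also shows that absorption is certain and that $p^n\ge e^{-Cn}$.

\emph{Diffusions.} We use two standard facts about diffusions with bounded drift and bounded, uniformly elliptic diffusion matrix. In both, the coefficients enter the constants only through these bounds.
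\begin{itemize}
\item The probability of staying within a given distance of a given Lipschitz path from the starting point, for a given time, is bounded below in terms of the distance, the time and the Lipschitz constant (the support theorem, \cite[Theorem I.8.5]{Bass}).
\item The exit laws from a ball of fixed radius, for any two starting points in the concentric ball of half the radius, are bounded by constant multiples of each other (the Krylov--Safonov Harnack inequality, \cite[Corollary 9.25]{GT}).
\end{itemize}

Let $Q\ge2$ be a constant to be chosen, and set $\tilde X(t)=Qn\,(X^n(t/(Q^2n))-x)$ and $\Omega=Qn(D-x)$. The process $\tilde X$ has drift $b/Q$ and diffusion coefficient $\sigma$. The process $\tilde X(Q^2t)/Q$ has drift $b$ and diffusion coefficient $\sigma$. So the two facts apply to both, with constants independent of $Q$ and $n$.

The cells $C_i$ are the closed balls of radius $1/8$ about those $z_i\in\Z^d$ whose distance from $\Omega^c$ is at least $1/2$, and $S$ is their union. For large $n$ the origin is such a center. A step from $C_i$ runs $\tilde X$ until its distance from $z_i$ is $1/4$, then for one more unit of time, and then until it is in $S$. If $\tilde X$ leaves $\Omega$, the step ends at once in $\dagger$. The reward is the indicator of exit into the image of $B$, or the duration of the step.

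The Harnack inequality gives $P(y,\cdot)\le CP(y',\cdot)$ for $y,y'\in C_i$, and the support theorem gives $P(z_i,C_i)\ge c$. With $\nu_i=P(z_i,\cdot\mid C_i)$, sampled by rejection, part (a) follows. So does the first part of (b), since $Pf(y)\le C\nu_iPf\le2C\nu_if$.

For large $n$ every point of $\Omega$ is within a distance of $S$ that depends only on $d$. By the support theorem, the first and last phases of a step therefore end in each unit of time with probability at least $c$. So the duration of a step has an exponential tail. Its mean is at least $c$, which proves (c) for the duration. Since the coefficients are bounded, the exponential martingale inequality then gives $c_1>0$, independent of $Q$, such that
\begin{equation}\label{eq:tail}
\PP\{\text{a step travels farther than }u\}\le Ce^{-c_1u}.
\end{equation}

Let $t_j$ be the number of steps until the chain is in $C_j$. We claim that $Q$ can be chosen so that
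\begin{equation}\label{eq:reach}
\E_y(1-Q^{-2})^{t_j}\ge c\,e^{-c_1|z_i-z_j|/4}\qquad(y\in C_i).
\end{equation}
Let $\Omega'$ be the set of points at distance at least $5Q$ from $\Omega^c$. Since $\partial D$ is $C^2$, for large $n$ each center outside $\Omega'$ is joined to $\Omega'$ by an inward normal segment of length at most $5Q$. Any two points of $\Omega'$ at distance $u$ are joined by at most $1+C_Du/Q$ moves of length at most $Q$ between points of $\Omega'$, where $C_D$ depends only on $D$.

Require $\tilde X$ to pass from $y$ to $z_i$ and along the first normal segment in unit time, to within $1/16$. Next require it to make each move in time $Q^2$, staying within $Q$ of the segment from its current position to the end of the move. Finally require it to reach the last normal segment, follow it to $z_j$ and rest there for a unit of time, in total time $2$ and to within $1/16$. Such a path stays in $\Omega$. The first and last requirements have probability at least $c(Q)>0$. Each move has conditional probability at least some $p_0>0$ independent of $Q$, by the support theorem for $\tilde X(Q^2t)/Q$. The final rest forces the chain to have visited $C_j$.

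Every completed step lasts at least one unit of time, and $(1-Q^{-2})^{Q^2}\ge1/4$. So the left side of \eqref{eq:reach} is at least $c(Q)(p_0/4)^{C_D|z_i-z_j|/Q}$. Fixing $Q$ large proves the claim. The same argument, with the last segment continued across the boundary, gives the bound $ce^{-c_1u/4}$ for the discounted probability of exit into the image of $A$ or of $B$, if that set is at distance $u$.

Take $\Lambda\ge Q^2$. For excessive $f$, optional stopping, \eqref{eq:reach} and (a) give
\[
\nu_if\ge c\,e^{-c_1|z_i-z_j|/4}\inf_{C_j}f\ge c\,e^{-c_1|z_i-z_j|/4}\,\nu_jf .
\]
Together with \eqref{eq:tail} this proves the second part of (b) for a large constant $\Lambda$. The exit bound and \eqref{eq:tail} prove (c) for the exit indicators. Again absorption is certain and $p^n(x)\ge e^{-Cn}$.

\emph{The cost.} Apply Theorem \ref{thm:general}(i), with $m\le C\log(n/\varepsilon)$. Since $V\le K$, the algorithm makes at most $(n/\varepsilon)^C$ steps. In both cases the length of a step has an exponential tail. So with probability at least $19/20$ no step is longer than $u=C\log(n/\varepsilon)$. On that event a run from $\nu_j$ stays within $mu+1$ of $z_j$. By \eqref{eq:Z}, the cells at which $Z_t$ is nonzero then lie within $Cm^2u$ of the starting cell. Hence $V\le C(m^2u)^d$, and the number of steps and draws is at most
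\[
N_0=Cn^{2d}\varepsilon^{-2}(\log(n/\varepsilon))^C .
\]
Each step or draw has conditional expected cost at most $C$. By Markov's inequality, the first $N_0$ of them cost at most $20CN_0$ with probability at least $19/20$. Stop the algorithm if it exceeds this budget. The probability of success is at least $17/20$.
\end{proof}

\begin{remark}
The median of $O(k)$ independent estimates fails with probability at most $e^{-k}$. Take $k=C(n+\log(1/\varepsilon))$ and truncate the median to $[0,1]$. Since $p^n(x)\ge e^{-Cn}$, the result satisfies $\E(\hat p^n-p^n(x))^2\le2\varepsilon^2p^n(x)^2$. In particular, if $-n^{-1}\log p^n(x)\to W(x)$ and $\varepsilon\le1/2$, the second moment decays at the rate $2W(x)$ that defines asymptotic optimality in \cite{DD}, and the total cost is polynomial.
\end{remark}

\begin{remark}
In case (R) the cells do not depend on $\lambda$. If $\lambda$ is unknown one can take $\Lambda=\log n$, at the price of further logarithmic factors. Also, the proofs of (a) and (b) use the lower bound on $q$ only for transitions that stay in $D$. For a recursion confined to $D$, Theorem \ref{thm:general}(ii) therefore gives the stationary probability of any union of cells at the cost stated in Theorem \ref{thm:small}, even when the mixing time is exponential.
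\end{remark}

\section{Examples and Lower Bounds}

Both examples are built from lattice walks. Write $z\sim z'$ if $|z-z'|_\infty\le1$, so that $z\sim z$. Consider a walk on $\Z^d$ that moves only between such neighbors, and to each of them with probability bounded below by a constant. Whenever the walk moves to $z$, place $nX^n$ uniformly in $z+[0,1)^d$. The resulting chain satisfies Condition \ref{cond:small}(R), with no component $Y^n$.

\subsection{A Single Well: Schemes That Weight Trajectories}

A \emph{path weighting scheme} generates, step by step, finitely many trajectories from $x$ with nonnegative weights. For every measurable set of trajectories ending in $B$, the expected total weight of that set must equal its probability. The estimate of $p^n(x)$ is the total weight that reaches $B$. Importance sampling, weighted ensemble and the unbiased splitting schemes of \cite{DD}, with any importance function, are of this type.

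Let $D=(-1,2)$, $A=(-\infty,-1]$, $B=[2,\infty)$ and $x=0$. From $z\ne0$ the walk moves toward $0$, stays, or moves away with probabilities $1/2,1/4,1/4$. From $0$ it moves to each side with probability $1/4$.

\begin{proposition}\label{prop:paths}
Suppose that a path weighting scheme estimates $p^n(0)$ in this model to relative error $1/2$ with probability at least $3/4$. Then with probability at least $1/2$ it simulates more than $2^{n-3}$ steps.
\end{proposition}

\begin{proof}
An excursion from $0$ reaches distance $k$ on a given side with probability $1/(4(2^k-1))$. So each excursion ends in absorption with probability at most $2^{-n}$. The number of excursions is geometric and independent of the side of exit. Hence, given exit into $B$, the probability that $\tau^n\le2^{n-3}$ is at most $1/8$. By Markov's inequality, with probability at least $3/4$ such short trajectories contribute less than $p^n(0)/2$ to the estimate. If this happens and the estimate is accurate, a longer trajectory has been generated.
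\end{proof}

For this model Theorem \ref{thm:small} gives cost $n^2$, up to logarithmic factors.

\subsection{A Long Channel: Arbitrary Algorithms}

We now allow any randomized algorithm that calls the simulator at adaptively chosen states and does unlimited computation between calls.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there are $D,A,B$, constants $\lambda,c>0$ and points $x_n\in D$ such that the following holds for all large $n$ and all $\varepsilon\in(0,1/4]$. Suppose that an algorithm estimates $p^n(x_n)$ to relative error $\varepsilon$, with probability at least $3/4$, for every chain satisfying Condition \ref{cond:small}(R). Then for one of these chains its expected cost is at least
\[
c\,n^{2d}\,\varepsilon^{-2}(\log n)^{-2d-2}.
\]
\end{theorem}

\begin{proof}
We confine the walk to a channel of length nearly $n^d$, along which a very small drift decides the side of exit.

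For $d=1$ take $D=(0,1)$, with $A$ on the left and $B$ on the right. For $d\ge2$ let $A$ be the complement of $(0,3)\times(-1,2)^{d-1}$, and let $B=[1,2]\times[0,1]^{d-1}$. In both cases $D$ contains $(0,1)^d$, and two opposite faces of this cube lie in $A$ and $B$.

Put $w=\lceil9d\log n\rceil$. Let $\gamma$ be a self-avoiding nearest neighbor path along the lines of the grid $4w\Z^d$, constructed as follows. It starts in the layer $z_1=-1$ and runs parallel to the first axis until $z_1=4w$. It then sweeps through the points of $(4w\Z\cap[4w,n-4w])^d$, one value of $z_1$ after another. Finally it runs parallel to the first axis until $z_1=n$. Number its sites $\gamma_{-\ell},\dots,\gamma_{\ell'}$ with $\ell'\in\{\ell,\ell+1\}$, and set $x_n=\gamma_0/n$. Then
\[
c\,n^dw^{1-d}\le\ell\le Cn^d .
\]
Two sites of $\gamma$ at sup-distance less than $4w$ lie on the same or on consecutive grid edges, so their indices differ by at most $8w$.

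Let $r(z)$ be the sup-distance from $z$ to $\gamma$, let $\mathcal T=\{z\in\Z^d:r(z)\le w\}$, and let $\varphi(z)$ be the index of a nearest site of $\gamma$. For neighbors in $\mathcal T$ we have $|\varphi(z)-\varphi(z')|\le8w$. For $|s|\le s_0:=3d(\log n)/\ell$, give each pair $z\sim z'$ in $\mathcal T$ the conductance
\[
c_s(z,z')=\exp\{-r(z)-r(z')+s\varphi(z)+s\varphi(z')\}.
\]
From a site with $r(z)<w$, the walk moves to $z'\sim z$ with probability proportional to $c_s(z,z')$. From any other site it moves to a uniform neighbor. Since $s_0w\to0$, all these probabilities are bounded below by a constant depending only on $d$. Let $p_s>0$ be the value of $p^n(x_n)$ for this walk.

We claim that $p_{s_0}\to1$. Let $F'=\{z\in\mathcal T:z_1=n\}$, and let $F$ be the set of $z\in\mathcal T\setminus F'$ with $z_1=-1$ or $r(z)=w$. Until it hits $F\cup F'$, the walk is not absorbed and agrees with the reversible walk on the network $(\mathcal T,c_{s_0})$. For that walk, the probability that an excursion from $\gamma_0$ hits a set is proportional to the effective conductance $\mathcal C$ between $\gamma_0$ and the set \cite[Chapter 2]{LP}. Thus
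\[
1-p_{s_0}\le\mathcal C(\gamma_0,F)/\mathcal C(\gamma_0,F').
\]
The edges of $\gamma_0,\dots,\gamma_{\ell'}$ have conductance at least $1$, so the denominator is at least $1/\ell'$. The numerator is at most the total conductance of the $O(n^d)$ edges that touch $F$. An edge touching the layer $z_1=-1$ has $\varphi\le-\ell/2$ at both ends, and conductance at most $n^{-3d}$. An edge touching $\{r=w\}$ has conductance at most $e^{-w+2s_0\ell'}\le2n^{-3d}$. Hence $1-p_{s_0}=O(n^{-d})$. Exchanging the two ends gives $p_{-s_0}=O(n^{-d})$.

For large $n$ we therefore have $p_{s_0}\ge3p_{-s_0}$. Divide $[-s_0,s_0]$ into $\lfloor1/(3\varepsilon)\rfloor$ equal intervals. The endpoints $s,s'$ of one of them satisfy
\[
|s-s'|\le12\varepsilon s_0,\qquad\log\frac{p_{s'}}{p_s}\ge3\varepsilon>\log\frac{1+\varepsilon}{1-\varepsilon}.
\]
The algorithm thus distinguishes $s$ from $s'$ with error probability at most $1/4$ under each. By the data processing inequality, the relative entropy between the two laws of its transcript is at least $\frac12\log3$.

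At any site, the transition laws either do not depend on $s$ or form an exponential family whose statistic $\varphi(z')-\varphi(z)$ is bounded by $8w$. One call therefore contributes relative entropy at most $32w^2(s-s')^2$. By the chain rule, the expected number of calls under $s$ is at least
\[
\frac{c}{w^2\varepsilon^2s_0^2}\ge\frac{c\,\ell^2}{\varepsilon^2(\log n)^4}\ge\frac{c\,n^{2d}}{\varepsilon^2(\log n)^{2d+2}} .\qedhere
\]
\end{proof}

The chains in this proof satisfy Condition \ref{cond:H} with bounded $\Lambda$ and $K$ of order $n^d$, so the factor $K^2\varepsilon^{-2}$ in Theorem \ref{thm:general} is also optimal up to logarithms. Their dynamics vary with $n$, as Condition \ref{cond:small} permits. The theorem does not exclude a smaller exponent for a fixed smooth drift.

\end{document}
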